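\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{variant}[thm]{Variant}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{setup}[thm]{Set up}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\w}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\wed}{\wedge}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\wtil}{\widetilde}
\newcommand{\ai}{\sqrt{-1}}
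\newcommand{\rd}{\partial}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Continuity of twisted Hodge metrics]
{Continuity and boundary values of twisted Hodge metrics
for K\"ahler morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study the Hodge metric of $R^qf_*(K_{X/Y}\ot E)$ at the singular fibers
of a K\"ahler morphism $f:X\to Y$, where $(E,h)$ is a Nakano semi-positive
vector bundle. Mourougane and Takayama \cite[Theorem 1.2]{MT2} extended the
induced metric on $\CO(1)$ to a singular metric with semi-positive curvature.
They did so over the locus where the direct image is locally free, and under a
normal crossing condition on the singular fibers. Their extension comes from an
upper bound and a removable singularity theorem, so it gives only an upper
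semi-continuous weight.
We show that, with no condition on the fibers, the dual metric is
\emph{continuous}. We compute its value at every point, and we find its optimal
modulus of continuity.

\begin{setup}\label{basic}
(1) Let $f:X\to Y$ be a proper surjective holomorphic map with connected fibers
between connected complex manifolds of dimensions $n+m$ and $m$. Let
$\Delta\subset Y$ be the set of critical values. Let $\w$ be a relative K\"ahler
form: locally over $Y$, it becomes K\"ahler after adding $f^*\ai\rd\rdb\psi$ for
some smooth $\psi$. We write $\w^{[k]}=\w^k/k!$.

(2) Let $(E,h)$ be a Nakano semi-positive Hermitian vector bundle on $X$.
Let $0\le q\le n$, and put
$$
p=n-q,\qquad F=R^qf_*(K_{X/Y}\ot E),\qquad F(y)=F_y/\mathfrak m_yF_y .
$$
On $Y\sm\Delta$ the sheaf $F$ is locally free and carries the Hodge metric $g$
defined by $\w$ and $h$ \cite{MT1}. Let $V=\bigcup_{y\in Y}F(y)^*$ be the linear
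space associated with $F$, with its reduced structure. The complement of its zero
section is the $\BC^*$-bundle of $\CO(-1)$ over $\BP(F)$.

(3) A \emph{limit cycle} at $y\in Y$ is an $n$-cycle which is the limit of fibers
$X_{y_k}$ with $y_k\to y$, $y_k\notin\Delta$. If $\dim X_y=n$, the only one is
$X_y$ counted with multiplicities. For an irreducible $n$-dimensional subvariety
$B\subset X_y$ and a class $\xi\in H^p(B,E^*)$, we put
\begin{equation}\label{norm}
\|\xi\|_B^2=\inf_\gamma\int_{\wtil B}T(\gamma)\wed\w^{[q]} .
\end{equation}
Here $\wtil B\to B$ is a K\"ahler resolution, $\gamma$ runs over the smooth
$E^*$-valued $(0,p)$-forms representing the pull-back of $\xi$, and $T(\gamma)$ is
the positive $(p,p)$-form obtained by pairing $\gamma$ with its conjugate
(\S\ref{parallel}). The right hand side is the square of the $L^2$-norm of the harmonic
representative, and it does not depend on $\wtil B$.

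(4) A function $\Phi$ on a reduced complex space is \emph{log-Lipschitz} if locally
$$
|\Phi(s)-\Phi(s')|\le \frac{C}{|\log\dist(s,s')|},
$$
the distance being taken in a local embedding. Plurisubharmonic (psh) functions
are allowed to be $-\infty$ on some irreducible components.
\qed
\end{setup}

In \S\ref{duality} we obtain from relative duality a linear map
$\Xi_y:F(y)^*\to H^p(X_y,E^*)$ for every $y\in Y$. It is the Serre duality
isomorphism when $y\notin\Delta$.

\begin{thm}\label{main}
In Set up \ref{basic}, the function $|\xi|^2_{g^*}$ on $V|_{Y\sm\Delta}$ extends
to a function $\Phi$ on the whole of $V$ with the following properties.

(1) Continuity. The function $\Phi$ is log-Lipschitz and $\log\Phi$ is psh.
In other words, the quotient metric of $g$ extends to a singular Hermitian metric
$e^{-\phi}$ on $\CO(1)$ over all of $\BP(F)$, with semi-positive curvature and
with $e^{\phi}$ log-Lipschitz.

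(2) Boundary values. For every $y\in Y$, every limit cycle $\sum_jb_jB_j$ at $y$
and every $\xi\in F(y)^*$,
$$
\Phi(\xi)=\sum_j b_j\,\|\Xi_y(\xi)\|^2_{B_j}.
$$
In particular the right hand side is independent of the limit cycle.

(3) Optimality. For any $0\le q<n$, the modulus $1/|\log d|$ in (1) cannot be
replaced by any $o(1/|\log d|)$, even if $E$ is trivial and $\dim Y=1$.
\end{thm}

The map $f$ need not be flat, its fibers may be non-reduced, and $F$ need not be
locally free. The theorem determines exactly where the Hodge metric blows up.

\begin{cor}\label{cor}
(1) Assume that $F$ is locally free at $y$, and let $\sum b_jB_j$ be a limit cycle
at $y$. The following are equivalent:
\begin{itemize}
\item[(a)] $g$ extends to a continuous Hermitian metric near $y$;
\item[(b)] $g$ is bounded along some sequence of points of $Y\sm\Delta$ tending to $y$;
\item[(c)] the map $F(y)^*\to\bigoplus_jH^p(\wtil B_j,E^*)$ is injective.
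\end{itemize}

(2) The Bergman kernels of the spaces $H^0(X_y,K_{X_y}\ot E)$, $y\notin\Delta$,
taken on the diagonal, extend to a log-Lipschitz Hermitian form on
$(K_{X/Y}\ot E)^*$ over all of $X$.
\end{cor}

We recall the earlier work. Fujita \cite{Ft} first estimated the Hodge metric of
$f_*K_{X/Y}$ at a singular fiber over a curve. For smooth $f$, the Nakano
semi-positivity of $g$ is due to Berndtsson \cite{B} for $q=0$, and to
Mourougane--Takayama \cite{MT1} in general. For $q=0$ and singular $h$, positively
curved singular metrics were constructed by Berndtsson--P\u aun \cite{BP},
P\u aun--Takayama \cite{PT} and Hacon--Popa--Schnell \cite{HPS}, and their Nakano
positivity was proved by Inayama--Matsumura--Watanabe \cite{IMW}. For general $q$,
Takayama \cite{Ta} proved singular Griffiths semi-positivity and the minimal
extension property. Qing--Zhou--Zhu \cite{QZZ} recently proved singular Nakano
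semi-positivity, and treated pseudo-effective line bundles as well; see also
Watanabe \cite{W}. Thus the semi-positivity in Theorem \ref{main} is known on the
locally free locus of $F$.

Less is known about the regularity of these metrics. Over a curve one has
asymptotic expansions of fiber integrals \cite{Ba}, and Yoshikawa
\cite[Theorem 5.12]{Y} proved that $g$ is continuous at a reduced fiber with
canonical singularities. Wang--Zhou \cite{WZ} studied the continuity of a related
Bergman kernel, also over a curve. For weakly semi-stable $f$ and $q=0$,
Fujino--Takayama \cite{FT} proved that $g$ diverges at most logarithmically. What is
new here is the continuity and its modulus at arbitrary fibers over a base of any
dimension, the formula (2), and the extension over the points where $F$ is not
locally free. We keep $h$ smooth, as in \cite{MT2}. Continuity fails in the
singular setting of \cite{PT,QZZ}, even for a product family with $h^{-1}$
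continuous (Example \ref{singular}).

For the proof we regard the dual metric as a function of a \emph{cycle}
(\S\ref{s2}). By \eqref{norm} it is an infimum of continuous functions, hence upper
semi-continuous. We prove the mean value inequality at every cycle by using forms
which are harmonic on the total space (\S\ref{s3}). The main difficulty is the
continuity. Semi-stable reduction over a higher dimensional base is available for
projective morphisms \cite{AK,EH}. In its place we cut fiber integrals into
integrals over toric charts (\S\ref{s4}). This is an induction on the fiber dimension
in the manner of Jung and de Jong \cite{dJ}, and it is close to the complex cells
of Binyamini--Novikov \cite{BN}. In these charts, the form which realizes the dual
norm turns out to be bounded in $L^1$ for the Haar measure, although the fibers
become infinitely long. This yields a sharp gradient estimate (\S\ref{s5}).
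The $L^1$ bound is modelled on the fact that weighted least squares solutions are
bounded independently of the weights \cite{St}, and on its proof by the
Cauchy--Binet formula \cite{BT}.

\section{Hodge Metric and Cycles}\label{s2}

We omit pull-backs of $E$, $h$, $\w$ and of cohomology classes from the notation.

\subsection{Parallel forms}\label{parallel}

Let $\nabla'+\rdb$ be the Chern connection of $E$, let $\Theta$ be its curvature,
and let $\{\ ,\ \}$ be the sesquilinear pairing of $E$-valued forms. Put
$c_p=\ai^{\,p^2}$. For an $E^*$-valued $(0,p)$-form $\gamma$, let $\gamma^\sharp$ be
the $E$-valued $(p,0)$-form such that $\sg\wed\gamma=\{\sg,\gamma^\sharp\}$ for all
$\sg$. Then $T(\gamma)=c_p\{\gamma^\sharp,\gamma^\sharp\}$. The next lemma is a case
of Siu's $\rd\rdb$-Bochner formula \cite{Siu}.

\begin{lem}\label{bochner}
Let $(M,\w)$ be a K\"ahler manifold of dimension $N>p$. If $\gamma$ is killed by
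$\rdb$ and by its formal adjoint, then
$$
\ai\rd\rdb T(\gamma)\wed\w^{[N-p-1]}\ge|\rdb\gamma^\sharp|^2\,\w^{[N]}.
$$
\end{lem}

\begin{proof}
Put $\sg=\gamma^\sharp$. The first assumption says that $\nabla'\sg=0$. By the
K\"ahler identities, the second says that $\rdb\sg$ is primitive. Hence
$$
\ai\rd\rdb T(\gamma)=c_p\{\ai\Theta\sg,\sg\}+(-1)^{p+1}\ai\,c_p\{\rdb\sg,\rdb\sg\}.
$$
After multiplication by $\w^{[N-p-1]}$, the first term is non-negative by Nakano
semi-positivity. The second becomes $|\rdb\sg|^2\w^{[N]}$ by the Hodge--Riemann
relations.
\end{proof}

Let $M$ be a compact K\"ahler manifold of dimension $n$, possibly disconnected,
and let $\w$ be any closed semi-positive $(1,1)$-form on it. Let $\CP(M)$ be the
space of $E$-valued $(p,0)$-forms $\sg$ with $\rdb\sg=\nabla'\sg=0$, and put
$$
G(\sg,\sg')=\int_Mc_p\{\sg,\sg'\}\wed\w^{[q]} .
$$
For $\xi\in H^p(M,E^*)$ we define $\|\xi\|_M$ by \eqref{norm}.

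\begin{lem}\label{harmonic}
(1) The class $\xi$ has a unique representative $\gamma$ with
$\gamma^\sharp\in\CP(M)$, and this representative attains the infimum \eqref{norm}.

(2) $\displaystyle \|\xi\|_M^2=\max_{\sg\in\CP(M)}
\Big(2\Rea\int_Mc_p\,\sg\wed\xi\wed\w^{[q]}-G(\sg,\sg)\Big)$.

(3) If $M'\to M$ is a generically finite map of degree $e$ between compact K\"ahler
manifolds, then $\|\xi\|^2_{M'}=e\|\xi\|^2_M$.

(4) If $\w$ is K\"ahler, then $\sg\mapsto[\sg\wed\w^{[q]}]$ is an isomorphism of
$\CP(M)$ onto $H^q(M,K_M\ot E)$.
\end{lem}

\begin{proof}
For any K\"ahler metric on $M$, a form $\gamma$ is harmonic if and only if
$\gamma^\sharp\in\CP(M)$. For $p<n$ this follows by integrating Lemma \ref{bochner}.
For $p=n$ it holds because a primitive $(n,1)$-form is zero. For such a $\gamma$,
Stokes' formula gives
$$
\int_M T(\gamma+\rdb\beta)\wed\w^{[q]}
=\int_M T(\gamma)\wed\w^{[q]}+\int_M T(\rdb\beta)\wed\w^{[q]},
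$$
which proves (1). The expression in (2) is
$G(\gamma^\sharp,\gamma^\sharp)-G(\sg-\gamma^\sharp,\sg-\gamma^\sharp)$, whence (2).
Pull-back maps $\CP(M)$ to $\CP(M')$, whence (3). If $\w$ is K\"ahler, the pairing
between $\CP(M)$ and $H^p(M,E^*)$ in (2) is perfect, and (4) follows from Serre duality.
\end{proof}

The Hodge metric of \cite{MT1} on $H^q(M,K_M\ot E)$ is $G$, transported by (4).
By (2), its dual norm is $\|\cdot\|_M$.

\subsection{The duality map}\label{duality}

We use the following form of Takegoshi's theorem \cite[Theorem 5.2]{Tk}; see
also \cite[\S4.2]{MT2}.

\begin{lem}\label{takegoshi}
Let $(M,\w)$ be a connected K\"ahler manifold of dimension $n+m$ with a Nakano
semi-positive bundle $E$, and with a proper surjective map to a polydisc with
coordinates $t_1,\dots,t_m$. Every $u\in H^q(M,K_M\ot E)$ is the class of
$\wtil\sg_u\wed\w^{[q]}$, where $\wtil\sg_u$ is a holomorphic $\nabla'$-closed
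$E$-valued $(p+m)$-form. Over the regular values,
$\wtil\sg_u=\sg_u\wed dt_1\wed\dots\wed dt_m$ for a relative holomorphic
$p$-form $\sg_u$.
\end{lem}

On a smooth fiber $M_t$, the form $\sg_u$ is the element of $\CP(M_t)$
corresponding to $u|_{M_t}$. So $\wtil\sg_u$ is unique, and in Set up \ref{basic}
the form $\wtil\sg_u\wed\w^{[q]}$ does not change if we add to $\w$ a form from $Y$.
The maps $u\mapsto\wtil\sg_u\wed\w^{[q]}$ therefore glue over $Y$. Taken in all
degrees, they split the complex $\mathcal K=Rf_*(K_{X/Y}\ot E)$ into its cohomology
sheaves (cf.\ \cite{Ma}). In particular we have a projection $\mathcal K\to F[-q]$.

The complex $\mathcal K$ is perfect, since $Y$ is smooth. By relative duality
\cite{RRV}, cup product and fiber integration identify its dual with $Rf_*E^*[n]$.
Let $\Xi$ be the image of the projection under
$$
\operatorname{Hom}(\mathcal K,F[-q])=H^p(Y,Rf_*E^*\ot^LF)
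\longrightarrow H^p(X,E^*\ot f^*F).
$$
Restricting $\Xi$ to $X_y$ and applying $\xi\in F(y)^*$, we obtain
$\Xi_y(\xi)\in H^p(X_y,E^*)$. For $y\notin\Delta$ this is, up to sign, the Serre dual
of $\xi$. Hence
\begin{equation}\label{smooth}
|\xi|_{g^*}=\|\Xi_y(\xi)\|_{X_y}\qquad(y\notin\Delta).
\end{equation}

\subsection{Reduction to families of cycles}

We need two standard facts on analytic families of compact cycles \cite{BM}.
The integral of a continuous form over the cycles is continuous in the parameter.
The fibers of a proper equidimensional map onto a normal space, with suitable
multiplicities, form an analytic family.

\begin{setup}\label{cycles}
Let $(X,\w)$ be a K\"ahler manifold with a Nakano semi-positive bundle $(E,h)$.
Let $(C_s)_{s\in S}$ be an analytic family of compact $n$-cycles in $X$, parametrized
by a reduced complex space, and let $\Gamma\subset S\times X$ be its reduced graph.
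Let $\xi\in H^p(\Gamma,E^*)$, where $p+q=n$. Writing $C_s=\sum_jb_jB_j$, we put
$$
\Phi(s)=\sum_jb_j\,\big\|\xi|_{\{s\}\times B_j}\big\|^2_{B_j}.
$$
\end{setup}

Our main technical statement is the following.

\begin{thm}\label{tech}
In Set up \ref{cycles}, $\log\Phi$ is psh and $\Phi$ is log-Lipschitz.
\end{thm}

We prove it in \S\S\ref{s3}--\ref{s5}. Here we deduce Theorem \ref{main} (1) and (2)
from it.

\begin{lem}\label{descent}
Let $\pi:S'\to S$ be a proper surjective holomorphic map of reduced complex spaces,
and let $\Phi$ be a function on $S$. If $\Phi\circ\pi$ is log-Lipschitz near every
point of $\pi^{-1}(s)$, then $\Phi$ is log-Lipschitz near $s$.
\end{lem}

\begin{proof}
Cover the preimage of a small neighbourhood of $s$ by finitely many compact
semianalytic sets $K_i$ on which the estimate holds. Apply the \L ojasiewicz
inequality to the function $\dist(\pi(a),\pi(b))$ on $K_i\times K_j$. If its value
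$d$ at $(a,b)$ is small, there is $(a',b')\in K_i\times K_j$ with $\pi(a')=\pi(b')$
at distance at most $Cd^c$ from $(a,b)$, where $C,c>0$ are fixed. Now compare $a$
with $a'$ and $b$ with $b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
The assertions are local on $Y$, so we may assume that $\w$ is K\"ahler.
By Hironaka's flattening theorem \cite{Hi}, there are a proper modification $Y'\to Y$
with $Y'$ normal and an analytic family $(C_{y'})_{y'\in Y'}$ which extends the
family of smooth fibers. The cycles $C_{y'}$ with $y'$ over $y$ are exactly the limit
cycles at $y$. Pull this family back to $S=(V\times_YY')_{\rm red}$. On its graph
$\Gamma$ we have the tautological map from the pull-back of $F$ to $\CO_\Gamma$,
which sends $\Xi$ to a class in $H^p(\Gamma,E^*)$.

Let $\Phi'$ be the function on $S$ given by Set up \ref{cycles}. Its value at
$(\xi,y')$ is the right hand side of (2) for the cycle $C_{y'}$. The fibers of
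$S\to V$ are compact, and they are connected since $Y$ is normal. As $\Phi'$ is psh,
it is constant on them. Hence $\Phi'$ descends to a function $\Phi$ on $V$ which
satisfies (2), and which extends $|\xi|^2_{g^*}$ by \eqref{smooth}. It is
log-Lipschitz by Lemma \ref{descent}. Every germ of a holomorphic disc in $V$ lifts
to $S$ after a ramified covering. Therefore $\log\Phi$ is subharmonic on every disc,
and so it is psh \cite{FN}.
\end{proof}

\section{Plurisubharmonicity}\label{s3}

\begin{prop}\label{psh}
In Set up \ref{cycles}, $\log\Phi$ is psh.
\end{prop}

\begin{proof}
\emph{Step 1: upper semi-continuity.}
Shrink $S$ to a small Stein neighbourhood of a point. Represent $\xi$ by a \v Cech
cocycle for a finite covering $\Gamma\cap(S\times X_i)$ with $X_i\subset X$ Stein,
and extend its components holomorphically to $S\times(X_{i_0}\cap\dots\cap X_{i_p})$.
A partition of unity on $X$ then gives smooth $E^*$-valued $(0,p)$-forms $\alpha_s$
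on $X$, depending holomorphically on $s$. On any manifold mapping to $\Gamma$,
the pull-back of $\alpha=(\alpha_s)$ is $\rdb$-closed and represents $\xi$. We claim that
\begin{equation}\label{inf}
\Phi(s)=\inf_\beta\int_{C_s}T(\alpha_s+\rdb\beta)\wed\w^{[q]},
\end{equation}
where $\beta$ runs over the smooth $E^*$-valued $(0,p-1)$-forms on $X$.

The inequality $\le$ is clear. Conversely, a proper analytic subset of $\wtil B_j$
admits cut-off functions which vanish near it, tend boundedly to $1$ off it, and
have gradients tending to $0$ in $L^2$. So in \eqref{norm} it suffices to use forms
$\alpha_s+\rdb\beta_j$ with $\beta_j$ compactly supported in the set where
$\wtil B_j$ maps isomorphically into the regular part of $|C_s|$. Such $\beta_j$ are
the restrictions of one smooth form on $X$. This proves \eqref{inf}. Each integral
in \eqref{inf} is continuous in $s$, so $\Phi$ is upper semi-continuous.

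\emph{Step 2: a good representative over a disc.}
Let now $S$ be a neighbourhood of a closed disc $\ol\BD\subset\BC$ centered at $0$,
small enough for Step 1. Let $\varpi$ be the Euclidean area form of $\BD$, normalized
to have mass $1$. We shall prove that
\begin{equation}\label{mean}
\Phi(0)\le\int_\BD\Phi\,\varpi .
\end{equation}
Let $M$ be the disjoint union of K\"ahler resolutions of the components of $\Gamma$,
each repeated according to its generic multiplicity. We may assume that the divisor
$M_0$ has smooth components. The direct image of the divisor $M_t$ in $X$ is $C_t$
for general $t$, hence for all $t$ by continuity.

Let $\psi>\Phi$ be a continuous function on $\ol\BD$. By \eqref{inf} there are a
finite partition of unity $\chi_k(t)$ on $\ol\BD$ and forms $\beta_k$ such that the
integral in \eqref{inf} for $\beta_k$ is less than $\psi$ on the support of $\chi_k$.
The form $\alpha'=\alpha+\rdb(\sum\chi_k\beta_k)$ represents $\xi$ on $M$, and its
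restriction to $M_t$ is $\sum\chi_k(t)(\alpha_t+\rdb\beta_k)$. By convexity,
\begin{equation}\label{competitor}
\int_{M_t}T(\alpha')\wed\w^{[q]}\le\psi(t)\qquad(t\in\ol\BD).
\end{equation}

\emph{Step 3: a harmonic form on the total space.}
Fix a K\"ahler form $\w_M$ on $M$, and then replace $M$ by its part over $\BD$.
For $\ep,\lambda>0$ put $\w_\ep=\w+\ep\w_M$ and $\w'=\w_\ep+\lambda\varpi$. For a smooth
form $\gamma$ put $I_\gamma(t)=\int_{M_t}T(\gamma)\wed\w_\ep^{[q]}$; this is continuous
in $t$. Since $\varpi^2=0$, the $L^2$-norm with respect to $\w'$ is given by
\begin{equation}\label{split}
\|\gamma\|^2_{\w'}=\int_MT(\gamma)\wed\w_\ep^{[q+1]}+\lambda\int_\BD I_\gamma\,\varpi .
\end{equation}
Let $\gamma$ be the projection of $\alpha'$ to the orthogonal complement of the space
of forms $\rdb\beta$ with $\beta$ smooth and compactly supported. It is killed by
$\rdb$ and by its formal adjoint, so it is smooth. The function $I_\gamma$ is the
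direct image of $T(\gamma)\wed\w'^{[q]}$. By Lemma \ref{bochner} with $N=n+1$,
it is subharmonic.

We check that $\gamma$ represents $\xi$ on every component $B$ of $M_0$. Let $\theta$
be a $\rdb$-closed $E$-valued $(n,q)$-form on $B$. As a closed current with compact
support on $M$, it equals $\theta'+\rdb R$, where $\theta'$ is smooth and $\theta'$
and $R$ have compact support. Hence
$\int_B(\gamma-\alpha')\wed\theta=\int_M(\gamma-\alpha')\wed\theta'$. This vanishes,
because $\gamma-\alpha'$ is an $L^2$-limit of exact forms. The claim follows by Serre
duality on $B$.

Lemma \ref{harmonic} (3) now gives $\Phi(0)\le I_\gamma(0)$. Using
$\|\gamma\|_{\w'}\le\|\alpha'\|_{\w'}$ and \eqref{split}, we obtain
$$
\Phi(0)\le\int_\BD I_\gamma\,\varpi
\le\int_\BD I_{\alpha'}\,\varpi+\frac1\lambda\int_MT(\alpha')\wed\w_\ep^{[q+1]} .
$$
Let $\lambda\to\infty$, then $\ep\to0$, and finally let $\psi$ decrease to $\Phi$.
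By \eqref{competitor} we get \eqref{mean}.

Thus $\Phi$ is subharmonic on every holomorphic disc. Replacing $\xi$ by $e^{at}\xi$
shows that $|e^{at}|^2\Phi$ is subharmonic for all $a\in\BC$. Hence $\log\Phi$ is
subharmonic on every disc, and it is psh by \cite{FN}.
\end{proof}

\section{Toric Charts}\label{s4}

In this section and the next, $(Y,0)$ is a germ of a manifold with coordinates
$t=(t_1,\dots,t_m)$, and $Y^\circ=\{t_1\cdots t_m\ne0\}$. A \emph{base change} replaces
$(Y,0)$ by $(Y',y')$. Here $Y'\to Y$ is a smooth proper modification or a power map
$t_i=t_i'^{\,e}$ chosen by us, and $y'$ is an \emph{arbitrary} point over $0$. We always
arrange that the $t_i$ are units times monomials in coordinates $t'$ centered at $y'$.
``After base change'' means after finitely many such steps, however the points $y'$
are picked.

\subsection{Toric models and presentations}

\begin{dfn}
Let $R=R_0\sqcup R_1\sqcup\dots\sqcup R_m$ be a finite set of non-zero vectors in
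$\BZ^m\times\BZ^n$ which generates a strictly convex cone $\Sigma$ of dimension $m+n$.
Assume that the elements of $R_0$ have the form $\rho=(0,v_\rho)$, and that those of
$R_i$, $i\ge1$, have the form $\rho=(\mathbf e_i,v_\rho)$, with $\mathbf e_i$ the
$i$-th basis vector. The affine toric variety $Z$ of $\Sigma$, with its map
$t:Z\to\BC^m$, is called a \emph{toric model}.
\end{dfn}

These are the local models of weakly semi-stable morphisms \cite{AK}. We denote by
$o$ the fixed point of $Z$, and by $(t,z)$ the coordinates of its torus. For an open
set $U\subset Z$, we denote by $U^\circ$ its intersection with the torus, and by
$U_t\subset(\BC^*)^n$ the fiber of $U^\circ$. A monomial $x=t^kz^\nu$ is regular on $Z$
if and only if $\ord_\rho x:=\langle(k,\nu),\rho\rangle\ge0$ for all $\rho\in R$.
For $\nu\in\BZ^n$ let $e_\nu$ be the unique monomial $t^kz^\nu$ with
$$
\min_{\rho\in R_i}\ord_\rho e_\nu=0\qquad(1\le i\le m).
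$$
The coordinate ring of $Z$ is the free $\BC[t]$-module on those $e_\nu$ with
$\langle\nu,v_\rho\rangle\ge0$ for all $\rho\in R_0$.

A holomorphic germ at $o$ without zeros on the torus is a unit times a monomial.
Indeed, its divisor is invariant and $Z$ is normal, so the principal ideal it
generates is generated by monomials, hence by one of them. A function on $Z$ is
called smooth if it is smooth in a local embedding.

\begin{dfn}
Let $(\mathcal C_t)$ be a family of currents on a complex manifold $X$.
A \emph{presentation} of it is a finite set of \emph{charts} $(U,\psi,\chi)$. Each
consists of an open subset $U$ of a toric model, a holomorphic map $\psi:U\to X$, and a
smooth function $\chi\ge0$ with compact support in $U$. For $t\in Y^\circ$ near $0$,
we require that $\psi|_{U_t}$ be an immersion whose fibers have cardinality bounded
independently of $t$, and that
$$
\mathcal C_t=\sum_{\rm charts}\psi_*(\chi[U_t]).
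$$
\end{dfn}

We shall use three operations on presentations. In each of them, the torus part of a
new chart maps to the torus part of an old one.

(a) \emph{Localization.} A point of $Z$ over $t=0$ lies in the orbit of a face of
$\Sigma$ which meets each of $R_1,\dots,R_m$. The lattice of the linear span of this
face maps onto $\BZ^m$, so it has a complement inside $0\times\BZ^n$. Hence near this
point $Z$ is $Z'\times(\BC^*)^k$, where $Z'$ is a toric model and $t$ depends only on
$Z'$. Translating the last coordinates, we identify this germ with the germ of the
toric model $Z'\times\BC^k$ at its fixed point. By a partition of unity, we may
therefore replace the charts by arbitrarily small neighbourhoods of fixed points.

(b) \emph{Base change.} Let $t_i=(\text{unit})\prod_jt_j'^{\,a_{ij}}$. Define a toric
model $Z'$ by $R'_0=R_0$ and
$R'_j=\{(\mathbf e_j,\sum_ia_{ij}v_{\rho_i})\,;\ \rho_i\in R_i\}$. Each $e_\nu$ pulls
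back to a unit times $e'_\nu$, so $Z\times_YY'$ is the part of $Z'$ over $Y'$.
Thus presentations pull back under base change.

(c) \emph{Extraction of roots.} Suppose that over a chart $U$ we are given a finite
covering of degree $d$ which is unramified over $U^\circ$. By (a) we may assume that
$U^\circ$ is homotopy equivalent to the torus. Let $e=d!$, and let $[e]:Z\to Z$ be the
$e$-th power map. It lies over the base change $t_i=t_i'^{\,e}$, and it is unramified
of degree $e^n$ on the fibers of the torus. So we may replace $(U,\psi,\chi)$ by
$([e]^{-1}U,\psi\circ[e],e^{-n}\chi\circ[e])$, and treat the other charts by (b).
The covering now has $d$ disjoint sections over the torus part. They extend
holomorphically to the whole chart, by normality.

\subsection{Existence of presentations}

\begin{prop}\label{charts}
Let $\Omega\subset\BC^n$ be a domain, $0\le\chi_0\in C_c^\infty(\Omega)$, and let
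$\vph\not\equiv0$ be holomorphic on $Y\times\Omega$. After base change, the constant
family $\chi_0[\Omega]$ has a presentation such that $\vph(t,\psi)$ has no zeros on
$U^\circ$, for every chart.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one variable.}
Consider the ideal of $\CO_{Y,0}$ generated by the Taylor coefficients of $\vph$ at a
point of $\Omega$. By Hironaka's theorem, after base change it is generated by a
monomial. Dividing $\vph$ by this monomial, we may assume that
$\vph(0,\cdot)\not\equiv0$. This settles the case $n=0$, and we proceed by induction
on $n$.

By (b), we may decompose $\chi_0$ by a partition of unity and treat the pieces one
after another. So, by the Weierstrass preparation theorem, we may assume that
$\Omega=\Omega'\times\BD$, and that $\vph$ has the same zeros as a monic polynomial in
the last variable $\zeta$, whose discriminant $\delta\in\CO(Y\times\Omega')$ is not
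identically zero. Apply the induction hypothesis to $\delta$ and to a cut-off function
on $\Omega'$ which is $1$ on the projection of the support of $\chi_0$. By (c), we may
assume that on each chart $U$ the polynomial has holomorphic roots $a_1,\dots,a_d$.
Their differences have no zeros on $U^\circ$. The charts
$(U\times\BD,\ \psi\times{\rm id},\ \chi\cdot\chi_0)$ present $\chi_0[\Omega]$.
It remains to refine them so that the functions $\zeta-a_k$ have no zeros on the torus
parts.

\emph{Step 2: separation of the roots.}
We show that every point of $U\times\BC$ over $t=0$ has a neighbourhood in which such a
refinement is possible, without base change. A partition of unity then completes the
proof. By (a), we may assume that the point lies over $o$. We discard the graphs
$\zeta=a_k$ which do not pass through it, and use induction on the number $d$ of the
remaining ones. If $d=0$ there is nothing to do. If $d=1$ we take $\zeta-a_1$ as the new
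last coordinate.

Let $d\ge2$. After a translation we have $a_1=0$. Then each $a_k$, $k\ge2$, is a unit
times a non-constant monomial $x_k$. These monomials are totally ordered by
divisibility. Indeed, $a_k-a_l$ is a unit times a monomial $x'$, which must be a multiple
of $x_k$ or of $x_l$. If neither of $x_k,x_l$ divided the other, both would occur in the
expansion of $a_k-a_l$, so both would be multiples of $x'$, a contradiction.

Let $x$ be the $x_k$ which divides all the others. Write $a_k=xb_k$, so that $b_1=0$ and
some $b_k$ is a unit. Blow up the ideal $(\zeta,x)$. This map is proper, and it is an
isomorphism over $U^\circ\times\BC$. So it is enough to treat each point of the fiber
$\BP^1$ over $(o,0)$.

One affine piece of the blow-up is $U\times\BC$, with $\zeta=x\zeta'$ and
$\zeta-a_k=x(\zeta'-b_k)$. Fewer than $d$ of the graphs $\zeta'=b_k$ pass through any one
point over $o$, so the induction hypothesis applies. The remaining point of $\BP^1$ is
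the fixed point of $\{\zeta\zeta''=x\}\subset Z\times\BC^2$. This is the toric model
given by the vectors $(\rho,0)$ and $(\rho,\ord_\rho x)$, $\rho\in R$. Near its fixed
point, $\zeta-a_k=\zeta(1-\zeta''b_k)$ has no zeros on the torus.
\end{proof}

\begin{cor}\label{presentation}
Let $(C_t)_{t\in Y}$ be an analytic family of compact $n$-cycles in a manifold $X$, with
graph $\Gamma$ and with reduced general member. Near each point of $\Gamma$ over $0$, let
finitely many meromorphic functions on $\Gamma$ be given. After base change, $([C_t])$
has a presentation in which every chart maps into one of these neighbourhoods, and the
corresponding functions become holomorphic on the chart after multiplication by a monomial.
\end{cor}

\begin{proof}
Near each point over $0$, a linear projection in local coordinates of $X$ makes $\Gamma$
a finite branched covering of some $Y\times\Omega$. Choose $\vph\not\equiv0$ on
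$Y\times\Omega$ which vanishes on the branch locus and is a denominator for the given
functions. Take a finite partition of unity near $|C_0|$ subordinate to these
neighbourhoods. For each of its members, apply Proposition \ref{charts} with $\chi_0=1$
on the projection of its support, and split the covering by (c). The sections, with
$\chi$ multiplied by that member, are the required charts. After (a), the function
$\vph(t,\psi)$ is a unit times a monomial on each of them.
\end{proof}

\section{Uniform Estimate}\label{s5}

We now prove that $\Phi$ is log-Lipschitz in Set up \ref{cycles}. By Lemma \ref{descent}
and resolution of singularities, we may assume that $S=Y$ is a small polydisc. We may
also perform base changes freely: if the assertion fails at $0$, it fails at some point
$y'$ over $0$, and we continue with that point. Each irreducible component of $\Gamma$
defines an analytic family, and $\Phi$ is additive in the cycle. So we may assume at the
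outset that $\Gamma$ is irreducible and that the general $C_t$ is reduced.

Below, $c$ and $C$ denote positive constants, $\theta$ denotes a constant in $(0,1)$,
and all estimates are for $t\in Y^\circ$ near $0$. We put $\tau_i=-\log|t_i|$.

\subsection{The Gram matrix in toric charts}

Let $M\to\Gamma$ be a resolution with a K\"ahler form $\w_M$. By Lemma \ref{takegoshi}
and generic base change, there are relative forms $\sg_1,\dots,\sg_r$ which give a basis
of $\CP(M_t)$ for general $t$, and such that $\sg_a\wed dt_1\wed\dots\wed dt_m$ is
holomorphic on $M$. If $r=0$ then $\Phi=0$ almost everywhere, hence everywhere by
Proposition \ref{psh}. So we assume $r\ge1$. Put
$$
G_{ab}(t)=\int_{M_t}c_p\{\sg_a,\sg_b\}\wed\w^{[q]},\qquad
\ell_a(t)=\int_{M_t}c_p\,\sg_a\wed\xi\wed\w^{[q]} .
$$
The function $\ell_a$ extends holomorphically to $Y$, because
$\ell_a\,dt_1\wed\dots\wed dt_m$ is the direct image of a $\rdb$-closed form. Write
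$G(\eta)=\sum G_{ab}\eta_a\ol\eta_b$. By Lemma \ref{harmonic} (2), for general $t$,
\begin{equation}\label{Psi}
\Phi(t)=\Psi(t):=\max_{\eta\in\BC^r}\Big(2\Rea\sum_a\ell_a(t)\eta_a-G(\eta)\Big).
\end{equation}
Moreover,
\begin{equation}\label{det}
-\log\det G\ \text{ is psh outside a proper analytic subset of } Y .
\end{equation}
Indeed, with $\w+\ep\w_M$ in place of $\w$, the matrix $G$ is that of a Hodge metric in a
holomorphic frame. This metric is Nakano semi-positive by \cite[Theorem 1.1]{MT1}, and we
let $\ep\to0$. Properties \eqref{Psi} and \eqref{det} persist under base change, and under
a meromorphic change of the basis $\sg_a$.

Take local coordinates $\zeta$ on $X$ and a local frame of $E$. The integrand of $G$ is a
smooth positive definite Hermitian expression in the relative $n$-forms
$\sg\wed d\zeta_K$, $|K|=q$. For general coordinates, the components of
$\sg_a\wed d\zeta_K$ are meromorphic functions on $\Gamma$ times
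$d\zeta_1\wed\dots\wed d\zeta_n$. We apply Corollary \ref{presentation} to these functions.
On each chart we write
$$
\big(\psi^*(\sg_a\wed d\zeta_K)\big)_K=w_a\,\frac{dz_1}{z_1}\wed\dots\wed\frac{dz_n}{z_n}.
$$
The vector fields $z_k\rd/\rd z_k$ preserve holomorphic functions on $Z$. So the vector
valued function $w_a$ is holomorphic after multiplication by a monomial. We have
\begin{equation}\label{Gchart}
G_{ab}(t)=\sum_{\rm charts}\int_{U_t}\chi\,H(w_a,w_b)\,d\mu ,
\end{equation}
where $H$ is a smooth positive definite Hermitian form, and $\mu$ is the Haar measure of
$(\BC^*)^n$ which projects to the Lebesgue measure in $s=(-\log|z_k|)_k\in\BR^n$.

By localization and a translation in the torus, we may assume that $U$ is the set where
all non-constant regular monomials have modulus less than $1$, and that all data are
defined near $\ol U$. The translation multiplies the $t_i$ by constants depending on the
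chart. We suppress these constants: they do not change $t_i\rd/\rd t_i$, and by
Lemma \ref{weights} (1) they change the weights below only by bounded factors. Now $U_t$
is the set of $z$ for which $s$ lies in the interior of
$$
Q_\tau=\{s\,;\ (\tau,s)\in\Sigma\}
=\sum_{i=1}^m\tau_i\operatorname{conv}\{v_\rho\,;\ \rho\in R_i\}
+\sum_{\rho\in R_0}\BR_{\ge0}\,v_\rho .
$$

The functions $e_\nu$ are distinct characters of the compact torus acting on $U_t$.
The function $e_\nu$ is square integrable on $U_t$ if and only if
$\langle\nu,v_\rho\rangle>0$ for all $\rho\in R_0$. We call such $\nu$ \emph{admissible}.
Since $\psi|_{U_t}$ has a bounded number of sheets, for general $t$ we have
\begin{equation}\label{sheets}
\int_{U_t}\Big|\sum_a\eta_aw_a\Big|^2d\mu\le C\,G(\eta).
\end{equation}
So only admissible $\nu$ occur in the Laurent expansion of $w_a$. We multiply all $\sg_a$
by a high power of $t_1\cdots t_m$. Then $w_a$ is holomorphic near $\ol U$, and the Cauchy
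estimates give
\begin{equation}\label{series}
w_a=\sum_{\nu\ {\rm admissible}}c_{a\nu}(t)\,e_\nu,\qquad |c_{a\nu}|\le C\theta^{|\nu|},
\end{equation}
with $c_{a\nu}$ holomorphic on a fixed neighbourhood of $0\in Y$.

For admissible $\nu$ put $W_\nu(\tau)=\int_{U_t}|e_\nu|\,d\mu$. We call the set
$\{\rho\in R\,;\ \ord_\rho e_\nu=0\}$ the \emph{type} of $\nu$. There are finitely many types.

\begin{lem}\label{weights}
(1) $W_\nu$ is non-decreasing in each $\tau_i$, and $W_\nu(k\tau)\le k^nW_\nu(\tau)$ for
$k\ge1$. Moreover $2^{-n}W_\nu\le\int_{U_t}|e_\nu|^2d\mu\le W_\nu$.

(2) If $\nu$ and $\nu'$ have the same type, then $W_\nu\le C(1+|\nu'|)^nW_{\nu'}$.

(3) If the type of $\nu$ contains two elements of $R_i$, then
$W_\nu\ge c(1+|\nu|)^{-n}\tau_i$.
\end{lem}

\begin{proof}
Choose $\rho_i\in R_i$ in the type of $\nu$ for $1\le i\le m$, and put
$Q'_\tau=Q_\tau-\sum\tau_iv_{\rho_i}$. This convex set contains $0$, increases with each
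$\tau_i$, and satisfies $Q'_{k\tau}=kQ'_\tau$. On it $\langle\nu,s\rangle\ge0$, and
$\int_{U_t}|e_\nu|^bd\mu=\int_{Q'_\tau}e^{-b\langle\nu,s\rangle}ds$ for $b>0$.
Rescaling $s$ gives (1). It also gives $\int_{U_t}|e_\nu|^{1/k}d\mu\le k^nW_\nu$ for $k\ge1$.

For (2), let $k=1+\max_\rho\ord_\rho e_{\nu'}$. The orders are integers, so
$k\ord_\rho e_\nu\ge\ord_\rho e_{\nu'}$ for all $\rho$. Hence $|e_\nu|\le|e_{\nu'}|^{1/k}$
on $U$, and (2) follows.

By (2), it is enough to prove (3) for one $\nu$ of each type. Let $\rho'\ne\rho_i$ be a
second element of $R_i$ in the type, and put $v=v_{\rho'}-v_{\rho_i}$. Then $v\ne0$,
$\langle\nu,v\rangle=0$, and $Q'_\tau\supset Q'_{(1,\dots,1)}+[0,(\tau_i-1)v]$. This gives (3).
\end{proof}

From now on we define $G$ on all of $Y^\circ$ by \eqref{Gchart}. It is of class $C^1$ there,
since the integrands and their first derivatives in $(\log t,\log z)$ decay exponentially in
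$s$, locally uniformly in $t$.

Let $j$ run over all triples consisting of a chart, a component of the vector $w$, and an
admissible $\nu$. We write $c_{aj}$ for the corresponding scalar coefficient in \eqref{series},
and put $W_j=W_\nu$, $|j|=|\nu|$. For $J=(j_1,\dots,j_r)$ put
$$
D_J=\det(c_{aj_b})_{a,b},\qquad W_J=\prod_bW_{j_b},\qquad |J|=\sum_b|j_b| .
$$
Then $|D_J|\le C\theta^{|J|}$. By \eqref{Gchart}, \eqref{sheets}, Lemma \ref{weights} (1) and
the Cauchy--Binet formula,
\begin{equation}\label{CB}
G(\eta)\asymp\sum_jW_j\Big|\sum_a\eta_ac_{aj}\Big|^2,\qquad
\det G\asymp\sum_JW_J|D_J|^2 .
\end{equation}
Here $\asymp$ means that each side is at most a constant times the other. By
Lemma \ref{weights}, each $W_j$ is bounded from below, and $W_j\le C(\max_i\tau_i)^n$
uniformly in $j$.

\subsection{A good basis}

\begin{lem}\label{basis}
After a meromorphic change of the basis $\sg_a$, the expansions \eqref{series} still hold,
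the $\ell_a$ are holomorphic, $G(\eta)\ge c|\eta|^2$, and $-\log\det G$ is psh on $Y^\circ$.
\end{lem}

\begin{proof}
Let $\delta$ be the greatest common divisor of all $D_J$ in $\CO_{Y,0}$. By Weierstrass
division with bounds, the $D_J/\delta$ are holomorphic and bounded by $C\theta^{|J|}$ on a
fixed neighbourhood of $0$. Finitely many of them have a common zero set of codimension
at least $2$.

The function $-\log(\det G/|\delta|^2)$ is psh outside a proper analytic subset, by
\eqref{det}. By \eqref{CB} it is locally bounded from above outside the set of codimension
$2$ just found. Hence it extends to a psh function near $0$, and $\det G\ge c|\delta|^2$.
If all $D_J/\delta$ vanished at $0$, then \eqref{CB} would give
$\det G/|\delta|^2\le C|t|^2(\max\tau_i)^{nr}$, which tends to $0$ along a general ray.
So $D_{J_0}/\delta$ is a unit for some $J_0$.

We change the basis by the inverse of the matrix $(c_{aj})_{j\in J_0}$. By Cramer's rule,
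the new coefficients have the form $\pm D_J/D_{J_0}$, where $J$ is obtained by replacing
one index of $J_0$ by $j$. So \eqref{series} still holds, and hence so does \eqref{CB}.
The columns in $J_0$ now form the identity matrix, so $G(\eta)\ge c|\eta|^2$. In particular
$-\log\det G$ is continuous on $Y^\circ$, hence psh there. The new $\ell_a$ are meromorphic,
and $|\ell_a|^2\le\Phi\,G_{aa}\le C(\max\tau_i)^n$ for general $t$, since $\Phi$ is locally
bounded. So they are holomorphic.
\end{proof}

We fix this basis. The next lemma says that in \eqref{CB} the exponent $2$ can be lowered
to $1$. It excludes behaviour such as $\det G\asymp1+|t_1|^2\tau_2$, for which $G^{-1}$ need
not be continuous. This is where the positivity of the curvature is decisive.

\begin{lem}\label{minors}
$\sum_JW_J|D_J|\le C\det G$.
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,m\}$, let $\tau^I$ be obtained from $\tau$ by replacing $\tau_i$ by $1$
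for all $i\notin I$. We first show that, if $D_{J'}$ is not identically zero on
$\{t_i=0,\ i\in I\}$, then
\begin{equation}\label{minprinciple}
\det G(t)\ge c\,W_{J'}(\tau^I)
\end{equation}
near $0$, with $c$ depending on $J'$.

A non-zero germ has no zeros on some arbitrarily small torus centered at $0$: factor out the
highest possible power of one variable and use induction. So we may choose a small torus
$\{|t_i|=r_i,\ i\notin I\}$ on which $|D_{J'}|\ge c$ whenever the $t_i$, $i\in I$, are small
enough. On this torus \eqref{minprinciple} follows from \eqref{CB}. Now fix the $t_i$, $i\in I$.
Then $W_{J'}(\tau^I)$ is constant, while $-\log\det G$ is psh and bounded from above in the
remaining variables. So it extends across the coordinate hyperplanes, and the maximum principle
gives \eqref{minprinciple} inside the polydisc.

Write $D_J=\sum_ID_{J,I}$, where $D_{J,I}$ collects the Taylor terms which involve exactly the
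variables $t_i$, $i\notin I$. Then $|D_{J,I}|\le C\theta^{|J|}\prod_{i\notin I}|t_i|$. Call the
list of the charts and types of $j_1,\dots,j_r$ the type of $J$. For each $I$ and each type
containing some $J$ with $D_{J,I}\ne0$, fix one such tuple $J'$. This is a finite number of
choices, and \eqref{minprinciple} holds for each. For every $J$ of that type,
Lemma \ref{weights} (1) and (2) give
$$
W_J|D_{J,I}|\le C\theta^{|J|}\,W_{J'}(\tau^I)\prod_{i\notin I}|t_i|\tau_i^{nr}
\le C\theta^{|J|}\det G .
$$
We sum over $J$ and $I$.
\end{proof}

\subsection{The gradient estimate}

Fix $t\in Y^\circ$, and let $\eta$ attain the maximum in \eqref{Psi}. Thus
$\sum_a\eta_aG_{ab}=\ol\ell_b$, and $|\eta|\le C$ by Lemma \ref{basis}. On each chart put
$$
w=\sum_a\eta_aw_a=\sum_\nu c_\nu e_\nu .
$$

\begin{lem}\label{L1}
On every chart, $\int_{U_t}|w|\,d\mu\le C$, with $C$ independent of $t$.
\end{lem}

\begin{proof}
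Let $\mathcal U$ be the disjoint union of the sets $U_t$, taken once for each chart and each
component of $w$. We regard the $w_a$ as scalar functions on $\mathcal U$. By \eqref{Gchart},
$G_{ab}=\int_{\mathcal U}w_au_b\,d\mu$ with functions $u_b$ which are bounded independently of $t$.

By Cramer's rule, $w(x)\det G=\sum_b\ol\ell_b\det G^{(b)}(x)$ for $x\in\mathcal U$, where
$G^{(b)}(x)$ is $G$ with its $b$-th column replaced by $(w_a(x))_a$. By multilinearity in the
other columns,
$$
\det G^{(b)}(x_b)=\int_{\mathcal U^{r-1}}\det\big(w_a(x_k)\big)_{a,k}
\prod_{k\ne b}u_k(x_k)\,d\mu(x_k).
$$
Expanding the determinant by \eqref{series}, we obtain
$$
\det G\int_{\mathcal U}|w|\,d\mu
\le C\int_{\mathcal U^r}\big|\det(w_a(x_k))\big|\,d\mu^r
\le C\sum_JW_J|D_J| .
$$
Now apply Lemma \ref{minors}.
\end{proof}

\begin{prop}\label{gradient}
$\big|t_i\,\rd\Psi/\rd t_i\big|\le C/\tau_i^2$ for $1\le i\le m$.
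\end{prop}

\begin{proof}
Since $\eta$ is the maximum point in \eqref{Psi}, we may keep it constant when we differentiate
at $t$. The term with the $\ell_a$ contributes $O(|t_i|)$. It remains to estimate, on each chart,
$$
\int_{U_t}t_i\frac{\rd A}{\rd t_i}\,d\mu,\qquad A=\chi\,H(w,w).
$$

(1) Subdivide $\Sigma$ into simplicial cones spanned by elements of $R$. This gives continuous
piecewise linear functions $\lambda_\rho\ge0$ on $\Sigma$ with $(\tau,s)=\sum_\rho\lambda_\rho\,\rho$.
Thus $\sum_{\rho\in R_i}\lambda_\rho=\tau_i$, and $|x|=\exp(-\sum\lambda_\rho\ord_\rho x)$ for every
monomial $x$. Put $\ep=1/(2\#R_i)$. For a regular monomial $x$ and $\rho\in R_i$, we have
\begin{equation}\label{small}
\ord_\rho x=0\quad\text{or}\quad|x|\le|t_i|^\ep
\qquad\text{on }\{\lambda_\rho\ge\ep\tau_i\}.
\end{equation}
The functions $\max(\lambda_\rho/\tau_i-\ep,0)$, $\rho\in R_i$, have sum at least $1/2$. Dividing by
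this sum, we obtain a partition of unity $(\vartheta_\rho)_{\rho\in R_i}$ on $U_t$, with Lipschitz
constant $C/\tau_i$ in $s$. It is locally constant outside the set $N\subset U_t$ where
$\lambda_\rho\ge\ep\tau_i$ for at least two $\rho\in R_i$.

(2) For $\rho\in R_i$ put $\rd'_\rho=\sum_k(v_\rho)_k\,z_k\rd/\rd z_k$ and
$\rd_\rho=t_i\rd/\rd t_i+\rd'_\rho$. Integration by parts on $U_t$ gives
\begin{equation}\label{parts}
\int_{U_t}t_i\frac{\rd A}{\rd t_i}\,d\mu
=\sum_{\rho\in R_i}\int_{U_t}\vartheta_\rho\,\rd_\rho A\,d\mu
+\sum_{\rho\in R_i}\int_NA\,\rd'_\rho\vartheta_\rho\,d\mu .
\end{equation}
For a monomial $x$ we have $\rd_\rho x=(\ord_\rho x)\,x$ and $\rd_\rho\ol x=0$. The form $\chi H$ is a
smooth function of finitely many regular monomials. So \eqref{small} and \eqref{series} show that
$\rd_\rho(\chi H)$ and $\rd_\rho w$ are $O(|t_i|^\ep)$ on the support of $\vartheta_\rho$. As $w$ is
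bounded, $|\rd_\rho A|\le C|t_i|^\ep|w|$ there. By Lemma \ref{L1}, the first sum in \eqref{parts} is
$O(|t_i|^\ep)$.

(3) We claim that $|w|\le C/\tau_i$ on $N\cap\operatorname{Supp}\chi$. Take a point of this set, and
two elements $\rho\ne\rho'$ of $R_i$ with $\lambda_\rho,\lambda_{\rho'}\ge\ep\tau_i$ at this point.
By \eqref{small} and \eqref{series}, the terms $c_\nu e_\nu$ whose type does not contain both $\rho$
and $\rho'$ have sum $O(|t_i|^\ep)$. For the other terms we use
$$
|c_\nu(t)|\,W_\nu\le\int_{U_t}|w|\,d\mu\le C ,
$$
which holds because $c_\nu e_\nu$ is a Fourier component of $w$. Lemma \ref{weights} (3) gives
$|c_\nu(t)|\le C(1+|\nu|)^n/\tau_i$. On the compact set $\operatorname{Supp}\chi\subset U$ we have
$|e_\nu|\le\theta^{|\nu|}$ for some $\theta<1$. Summing over $\nu$ proves the claim.

Hence the integrand of the second sum in \eqref{parts} is at most $C|w|/\tau_i^2$ in absolute value.
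By Lemma \ref{L1} again, this sum is $O(1/\tau_i^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
The function $1/(x\log^2x)$ is decreasing for small $x>0$. So, by Proposition \ref{gradient}, the
variation of $\Psi$ along a segment of length $d$ in the $t_i$-direction is at most
$$
C\int_0^d\frac{dx}{x\log^2x}=\frac C{|\log d|}.
$$
Moving one coordinate at a time, we see that $\Psi$ extends to a log-Lipschitz function near $0$.
By \eqref{Psi} it equals $\Phi$ almost everywhere. By Proposition \ref{psh}, the value of $\Phi$ at any
point is the limit of its averages over small balls. Hence $\Phi=\Psi$ everywhere near $0$.
\end{proof}

\section{Optimality, Proof of Corollary \ref{cor} and Variants}

\subsection{Proof of Theorem \ref{main} (3)}

Let $\mathcal E\to\BD$ be the Tate curve, with fibers $\BC^*/t^{\BZ}$ for $t\ne0$. The form $dz/z$
generates the direct image of $K_{\mathcal E/\BD}$, and its squared norm is $4\pi|\log|t||$. So the dual
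generator $\xi_1\in H^1(\mathcal E,\CO)$ has squared norm $1/(4\pi|\log|t||)$ on the fiber over $t$.

Let $A$ be an abelian variety of dimension $n-1$. Take $X=\mathcal E\times A$ with a product K\"ahler
form, and let $E$ be trivial. Since $1\le p\le n$, there is a non-zero class $\xi_2\in H^{p-1}(A,\CO)$.
The class $\xi_1\wed\xi_2$ defines a holomorphic section of $V$, along which $\Phi=c/|\log|t||$ with
$c>0$. \qed

\subsection{Proof of Corollary \ref{cor}}

(1) In a local frame of $F^*$, the function $\Phi$ is given by a continuous semi-positive Hermitian
matrix. Outside $\Delta$ this is the transposed inverse of the matrix of $g$. So each of (a) and (b)
holds if and only if this matrix is positive definite at $y$. Since $\w$ is generically positive on
$\wtil B_j$, Lemma \ref{harmonic} (1) shows that \eqref{norm} is a norm on $H^p(\wtil B_j,E^*)$.
By Theorem \ref{main} (2), positive definiteness at $y$ is therefore equivalent to (c).

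(2) Take $q=0$. The evaluation $f^*F\to K_{X/Y}\ot E$ induces a holomorphic map from the total space of
$(K_{X/Y}\ot E)^*$ to $V$. The pull-back of $\Phi$ is log-Lipschitz. Over $Y\sm\Delta$ it is the squared
norm of the evaluation functional, which is the Bergman kernel on the diagonal. \qed

\subsection{Variants}

Theorem \ref{tech} does not require a fibration. Applied to the universal family, it gives the following.

\begin{variant}
Let $X$ be a K\"ahler manifold, not necessarily compact, with a Nakano semi-positive bundle $E$. Let
$\xi\in H^p(X,E^*)$ and $n\ge p$. Then $\sum b_jB_j\mapsto\sum b_j\|\xi\|^2_{B_j}$ is a log-Lipschitz
function with psh logarithm on the Barlet space of compact $n$-cycles of $X$.
\end{variant}

Theorem \ref{main} produces a singular metric whose dual is continuous. One may ask whether it is enough
to assume the same of $h$. It is not.

\begin{exmp}\label{singular}
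Let $A$ be an elliptic curve, and let $L$ be the line bundle of degree one with a section $u$ vanishing at
the origin. Let $h_0$ be a smooth metric on $L$ with translation invariant curvature, and put
$\vph_a(z)=\log|u|^2_{h_0}(z-a)$. The metric $h_0e^{-\vph_a}$ has semi-positive curvature, and $u$ is square
integrable for it only if $a=0$.

Choose $a_0=0$ and non-zero points $a_j\to0$, $j\ge1$. On $\BD=\{|t|<1/2\}$ put
$\psi_0=\sum_{k\ge1}4^{-k}\log|t-4^{-k}|$. For $j\ge1$, let $\psi_j$ be the same series with its $j$-th term
replaced by $4^{-j}\log|t|$. On $\BD\times A$ put
$$
\vph(t,z)=\sup_{j\ge0}\big(\psi_j(t)+\vph_{a_j}(z)\big).
$$
The function $e^\vph$ is continuous for $t\ne0$, since there $e^{\psi_j}\to e^{\psi_0}$ locally uniformly.
As $t\to0$, each $\psi_j$ with $j\ge1$ tends to $-\infty$, while $\sup_j\psi_j(t)\to\psi_0(0)>-\infty$.
The upper bound in this limit follows by truncating the series. For the lower bound, choose $j$ with
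$1/2\le4^j|t|\le2$ and use dominated convergence. It follows that $e^\vph$ is continuous at $t=0$ as well.
So $h=h_0e^{-\vph}$ has semi-positive curvature, and $h^{-1}$ is continuous.

The section $u\,dz$ generates the direct image of $K_{\BD\times A/\BD}\ot L\ot\mathcal I(h)$. Its squared
norm $g(t)$ is at most $Ce^{-\psi_0(t)}$, which is bounded on $\{\Rea t\le0\}$. On the other hand,
$\vph(4^{-j},\cdot)$ is $\vph_{a_j}$ plus a constant. By Fatou's lemma, $g(t)\to\infty$ as $t\to4^{-j}$.
Hence the dual metric $1/g$ does not agree almost everywhere with any function which is continuous at $0$.
\end{exmp}

\end{document}
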